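\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\G}{{\mathcal G}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\R}{{\mathcal R}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\MM}{{\mathbb M}}
\newcommand{\XX}{{\mathbb X}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fd}{{\mathfrak d}}
\newcommand{\Nm}{{\mathrm N}}
\newcommand{\dd}{{\mathrm d}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\begin{document}

\title{Rigidity of the Beurling $\zeta$ function\\ for integers with bounded remainder}
\author{Claude}
\date{Autonomous unpublished manuscript}
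\maketitle

\begin{abstract}
We study Beurling integers with $\N(x)=\kappa x+O(1)$. We prove that such a system either has $o(x^3)$ additive quadruples up to $x$, or arises from the rational primes by deleting finitely many of them and replacing finitely many others by roots. In the second case its zeta function has exactly the zeros of the Riemann zeta function in $\Re s>0$.

As a consequence, every system whose remainder has oscillation less than $2$ consists of the natural numbers coprime to a fixed modulus. The constant $2$ is sharp. This gives a valid form of Beurling's uniqueness conjecture, whose original form was recently disproved.

The main step needs only Axiom A and a bound for the number of integers in unit intervals. Under these assumptions, additive energy of maximal order forces almost all the generalized primes to be rational primes.
\end{abstract}

{\bf MSC 2020 Subject Classification.} Primary 11N80; Secondary 11M41, 11P70, 11K65, 11R06.

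{\bf Keywords and phrases.} {\it Beurling zeta function, arithmetical semigroups, Beurling's uniqueness conjecture, additive energy, Freiman's theorem, concentration of additive functions.}

\section{Introduction}

\subsection{Generalized integers and Axiom A.}
A Beurling system \cite{Beur}, or an arithmetical semigroup in the language of Knopfmacher \cite{Knopf}, is a free commutative monoid $\G$ on a countable set $\PP$ of primes, together with a multiplicative real norm. The norm exceeds $1$ on $\PP$, and the number $\N(x)$ of elements of norm at most $x$ is finite. We use the same letter for an element and for its norm. Divisibility between elements is meant in $\G$, and sums are formed in $\RR$. We put $\zeta_\G(s):=\sum_{n\in\G}n^{-s}$ and keep $\zeta$ for the Riemann zeta function. The set of rational primes is $\mathbb P$, its elements are denoted by $\ell$, and $e(t):=e^{2\pi it}$.

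\begin{definition}
The system $\G$ satisfies \emph{Axiom A}, with density $\kappa>0$ and exponent $0\le\theta<1$, if
\[
\R(x):=\N(x)-\kappa x=O(x^\theta)\qquad(x\ge1).
\]
For $\theta=0$ we say that $\G$ has \emph{bounded remainder}.
\end{definition}

\subsection{What the remainder says about the zeros and the primes.}
Axiom A continues $\zeta_\G$ to $\Re s>\theta$ and yields the classical zero-free region. R\'ev\'esz \cite{Rev1} showed, under two further conditions, that it also yields a Carlson type density estimate. These conditions were removed in \cite{BD,Rev2}, and Broucke \cite{Br} improved the exponent. On the other hand, Diamond, Montgomery and Vorhauer \cite{DMV} proved that the classical zero-free region is optimal for $\theta>1/2$. They raised the question whether a smaller remainder forces the Riemann hypothesis. Assuming that hypothesis for $\zeta$, Broucke, Debruyne and R\'ev\'esz \cite{BDR} obtained counterexamples for every $\theta>2/5$.

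For very small remainders one expects much more, namely that the system itself is determined. Beurling conjectured that $\N(x)=x+o(\log x)$ characterizes the rational primes; see \cite{Ol}. Pavlenkov \cite{Pa} has disproved this by deleting the prime $2$ and replacing a sparse infinite sequence of primes by their square roots. That paper also contains a rigidity theorem, which is not used here. If only finitely many such changes are made, the remainder stays bounded.

\begin{definition}
A system is \emph{elementary} if $\PP$ is obtained from $\mathbb P$ by deleting a finite set $D$ and replacing each $\ell$ in a finite set $D'$, disjoint from $D$, by a root $\ell^{1/k_\ell}$ with an integer $k_\ell\ge2$.
\end{definition}

For an elementary system
\begin{equation}\label{elem}
\zeta_\G(s)=\zeta(s)\prod_{\ell\in D}(1-\ell^{-s})\prod_{\ell\in D'}\ \sum_{0\le i<k_\ell}\ell^{-is/k_\ell}.
\end{equation}
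So $\N(x)$ is a finite linear combination of functions $\lfloor x/d\rfloor$, and $\R$ is bounded. The natural form of Beurling's problem is whether any other system has bounded remainder.

The closest earlier classification results start from an explicit lattice structure. Hilberdink \cite{Hi} proved that a discrete system with periodic $\R$ consists of the natural numbers coprime to some modulus. Lagarias \cite{La} determined the systems contained in $\NN$ whose gaps are bounded above and below.

\subsection{Goals and results of this paper.}
Our goal is to derive the lattice structure instead of assuming it. We use two conditions. For a finite set $A\subset\RR$ let
\[
E(A):=\#\{(a,b,c,d)\in A^4:\ a+b=c+d\}
\]
be its additive energy. Let $E(x)$ be the same count for the elements of $\G$ up to $x$.

\begin{definition}[Condition L]
The system is \emph{locally bounded} if $\N(x+1)-\N(x)=O(1)$.
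\end{definition}

\begin{definition}[Condition E]
The system has \emph{large energy} if $\limsup_{x\to\infty}E(x)/x^3>0$.
\end{definition}

A bounded remainder implies Condition L, which in turn gives $E(x)\ll x^3$. Condition E only asks that this order be attained along some sequence of $x$, however sparse.

We call a set of primes \emph{thin} if the sum of the reciprocals of its elements converges. \emph{Almost all} primes means all primes outside a thin set. Our main result is the following.

\begin{theorem}\label{th:main}
Let $\G$ have bounded remainder. Then the following are equivalent.
\begin{enumerate}
\item[(a)] There are real numbers $\alpha_1,\dots,\alpha_d$, linearly independent over $\QQ$, such that the points $(\alpha_1n,\dots,\alpha_dn)$, $n\in\G$, are not dense modulo $1$.
\item[(b)] Condition E holds.
\item[(c)] Both $\PP\setminus\mathbb P$ and $\mathbb P\setminus\PP$ are thin.
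\item[(d)] $\G$ is elementary.
\end{enumerate}
If they hold, then $\zeta_\G$ and $\zeta$ have the same zeros, with multiplicity, in $\Re s>0$.
\end{theorem}

Thus for these systems the Riemann hypothesis is equivalent to the classical one. Every density estimate and every zero-free half-plane for $\zeta$, such as that of \cite{OAI}, carries over to them. In the first corollary nothing is assumed except the size of the remainder.

\begin{corollary}\label{cor:osc}
Suppose that $\R$ is bounded and $\limsup\R(x)-\liminf\R(x)<2$. Then $\G$ is the set of natural numbers coprime to some $q\in\NN$. The constant $2$ is best possible.

In particular, if the generalized integers $1=n_1\le n_2\le\dots$ satisfy $\limsup|n_k-k|<1/2$, then $\PP=\mathbb P$.
\end{corollary}

\begin{corollary}\label{cor:int}
Let $\G$ have bounded remainder. If some real arithmetic progression contains a positive upper proportion of the elements of $\G$, then $\G$ is elementary. If all norms are natural numbers, as in Condition B of \cite{Rev1}, then $\G$ is the set of natural numbers coprime to some $q$.
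\end{corollary}

We do not prove that every system with bounded remainder satisfies Condition E, so the unrestricted problem remains open. We return to it in \S\ref{sec:further}.

The implication (b)$\Rightarrow$(c) is the main step, and it holds for every $\theta<1$.

\begin{theorem}\label{th:arith}
Assume Axiom A and Conditions L and E. Then $\PP\setminus\mathbb P$ and $\mathbb P\setminus\PP$ are thin.
\end{theorem}

Auxiliary results are collected in \S\ref{sec:lem}. Theorem \ref{th:arith} is proved in \S\ref{sec:arith}, and the implication (c)$\Rightarrow$(d) in \S\ref{sec:fin}. In \S\ref{sec:kron} we complete the proofs of Theorem \ref{th:main} and the corollaries. There we also prove an equidistribution theorem for systems with many transcendental primes.

\section{Lemmata on Beurling integers}\label{sec:lem}

Axiom A is assumed throughout. Implied constants may depend on $\G$.

\subsection{Basic properties.}

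\begin{lemma}\label{l:indep}
Under Condition L, distinct elements of $\G$ have distinct norms. Hence the primes are multiplicatively independent real numbers.
\end{lemma}
\begin{proof}
If $a\ne b$ have the same norm, then the $k+1$ distinct elements $a^ib^{k-i}$ have the same norm. This contradicts Condition L for large $k$.
\end{proof}

So under Condition L we may regard $\G$ as a subset of $\RR$. We use the Mertens estimates \cite[Ch.~6]{Knopf}
\begin{equation}\label{mertens}
\sum_{p\le y}\frac1p=\log\log y+O(1),\qquad \sum_{p\le y}\frac{\log p}{p}=\log y+O(1).
\end{equation}
They hold in particular for the prime ideals of a number field. We also need Hal\'asz's theorem in the Beurling setting \cite{DMVi}.

\begin{lemma}\label{l:halasz}
Let $g:\G\to\CC$ be completely multiplicative with $|g|=1$. If $\sum_p|g(p)-p^{it}|^2/p=\infty$ for every real $t$, then $\sum_{n\le x}g(n)=o(x)$.
\end{lemma}

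\subsection{Concentration of additive functions.}
For the natural numbers, statements like the next one go back to Erd\H os \cite{Er} and Ruzsa \cite{Ru}.

\begin{lemma}\label{l:conc}
(i) Let $f$ be a homomorphism from $\G$ to an abelian group $H$ such that
\[
\limsup_{x\to\infty}\frac1x\max_{h\in H}\#\{n\le x:f(n)=h\}>0.
\]
Then there is a finite subgroup of $H$ that contains $f(p)$ for almost all $p$.

(ii) Let $f:\G\to\RR$ be completely additive, and suppose that for some $C$
\[
\limsup_{x\to\infty}\frac1x\max_{h\in\RR}\#\{n\le x:|f(n)-h|\le C\}>0.
\]
Then for every real $\tau$ there is a real $t$ with $\sum_p|e^{i\tau f(p)}-p^{it}|^2/p<\infty$.
\end{lemma}
\begin{proof}
In (i) we may take $H$ countable and discrete. In (ii) put $H=\RR$. On $\widehat H\times\RR$ define
\[
\Delta(\chi,t):=\Big(\sum_p\frac{|\chi(f(p))-p^{it}|^2}{p}\Big)^{1/2}.
\]
This function is symmetric, subadditive and lower semicontinuous. Let $U_k$ be the closed set of those $\chi$ for which $\Delta(\chi,t)\le k$ with some $|t|\le k$. Then $U:=\bigcup_kU_k$ is a subgroup of $\widehat H$.

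By orthogonality in (i), and by Fej\'er's kernel in (ii), the counts in the hypotheses are
\[
\ll\int\Big|\sum_{n\le x}\chi(f(n))\Big|\,d\chi,
\]
where the integral is over $\widehat H$, respectively over a bounded interval. If $U$ had measure zero, this would be $o(x)$ by Lemma \ref{l:halasz} and dominated convergence. So some $U_k$ has positive measure, and by Steinhaus's theorem $U_{2k}$ is a neighbourhood of the identity. Hence $U$ is open, which proves (ii).

In (i) the open subgroup $U$ is compact. It is covered by finitely many translates of $U_{2k}$ by elements of $U$, so $U=U_{k'}$ for some $k'$. For $t\ne0$ we have $\Delta(1,t)=\infty$, because $\zeta_\G$ is bounded near $1+it$. Hence each $\chi\in U$ has a unique $t=t(\chi)$ with $\Delta(\chi,t)<\infty$. The map $\chi\mapsto t(\chi)$ is a bounded homomorphism, so it vanishes. Integrating $\Delta(\chi,0)^2\le k'^2$ over $U$ gives
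\[
2\sum_{f(p)\notin U^\perp}\frac1p\le k'^2 .
\]
The annihilator $U^\perp$ is finite, since $U$ has finite index.
\end{proof}

\subsection{Densities and divisibility.}\label{sec:dens}
Let $x=x_j\to\infty$ be a sequence, and fix a nonprincipal ultrafilter on the indices $j$. When objects depend on $j$, the symbols $\lim$, $O$, $o$, $\ll$ refer to this ultrafilter, and statements about such objects are meant for a set of $j$ belonging to it. \emph{Fixed} means independent of $j$. For sets $B=B_j$ of elements $n\le x$ and fixed $m\in\G$ put
\[
\dd(B):=\lim\frac{|B|}{\N(x)},\qquad
\dd_m(B):=\lim\frac{\#\{n\in B:m\mid n\}}{\N(x/m)}=m\,\dd\{n\in B:m\mid n\}.
\]

Let $\XX$ be the space of all sequences $(\nu_p)_{p\in\PP}$ of nonnegative integers. Give it the product measure $\Pr$ with $\Pr(\nu_p\ge k)=p^{-k}$. An element of $\G$ is identified with its exponent vector in $\XX$. A \emph{thin event} is a Borel subset of $\XX$ that depends only on the coordinates in a thin set of primes. Part (ii) below is Elliott's dual form of the Tur\'an--Kubilius inequality \cite{El}.

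\begin{lemma}\label{l:dens}
(i) For every $B$ there is a measurable $\Phi:\XX\to[0,1]$ such that $\dd(B\cap W)=\int_W\Phi\,d\Pr$ for all fixed thin events $W$. The natural density of $W$ in $\G$ is $\Pr(W)$.

(ii) For every fixed $m\in\G$,
\[
\sum_p\frac{(\dd_{mp}(B)-\dd_m(B))^2}{p}\le1 .
\]
\end{lemma}
\begin{proof}
The multiples of $m$ have density $1/m$. By inclusion and exclusion, the density of an event that prescribes finitely many exponents equals its probability. If $\mathcal T$ is thin, then the proportion of $n\le x$ whose $\mathcal T$-part exceeds $T$ is $\ll\sum 1/m$, summed over the $m>T$ composed of primes from $\mathcal T$. This tends to $0$ as $T\to\infty$, uniformly in $x$.

The relative densities $\Phi_z$ of $B$, given the exponents of the primes up to $z$, therefore form a martingale with values in $[0,1]$. Let $\Phi$ be its limit. Then (i) holds for events that depend on finitely many coordinates, and the tail estimate extends it to thin events.

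For (ii), the functions $\sqrt{m/(p-1)}\,(p\mathbf 1_{mp\mid n}-\mathbf 1_{m\mid n})$ are orthonormal in $L^2(\XX)$. Apply Bessel's inequality to $\Phi\mathbf 1_{m\mid n}$, whose squared norm is at most $1/m$.
\end{proof}

For bounded $g$ we also use the logarithmic mean and the associated Fourier coefficients,
\[
\MM g:=\lim\frac{\sum_{n\le x}g(n)/n}{\sum_{n\le x}1/n},\qquad c(\xi):=\MM\,e(\xi n)\quad(\xi\in\RR).
\]

\begin{lemma}\label{l:fourier}
Assume Condition L, and let $\xi\ne0$ and $K\ge1$. If $r$ is a finitely supported function on $[-K,K]$ and $A\subset[0,K]$ is finite, then
\begin{equation}\label{bessel}
\Big|\sum_hr(h)c(\xi h)\Big|^2\ll_\xi K\sum_h|r(h)|^2,\qquad
\Big|\sum_{a\in A}c(\xi a)\Big|^4\ll_\xi K\,E(A).
\end{equation}
Moreover,
\begin{equation}\label{tkc}
\sum_p\frac{|c(p\xi)-c(\xi)|^2}{p}\le1 .
\end{equation}
\end{lemma}
\begin{proof}
Let $\eta_1,\dots,\eta_k$ be distinct points of $[w,w+1]$, and put $S(t):=\sum b_ie((\eta_i-w)t)$. On a unit interval $I$ we have $\max_I|S|^2\ll\int_I(|S|^2+|S'|^2)$. By Condition L,
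\[
\Big|\sum b_ic(\eta_i)\Big|^2\le\MM|S(n)|^2\ll\sum|b_i|^2 .
\]
So $\sum_{w\le\eta\le w+1}|c(\eta)|^2\ll1$ uniformly in $w$, and Cauchy's inequality gives the first bound in \eqref{bessel}. The second follows from the first, because
\[
\Big|\sum_{a\in A}c(\xi a)\Big|^2\le\MM\Big|\sum_{a\in A}e(\xi an)\Big|^2=\sum_{a,a'\in A}c(\xi(a-a')).
\]
Finally, the functions $(p\mathbf 1_{p\mid n}-1)/\sqrt{p-1}$ are orthonormal for $\MM$, and $\MM\big(p\mathbf 1_{p\mid n}e(\xi n)\big)=c(p\xi)$. Bessel's inequality gives \eqref{tkc}.
\end{proof}

\subsection{Results from additive combinatorics.}
Parts (i) and (ii) of the next lemma are the theorems of Balog--Szemer\'edi--Gowers and Freiman, and (iii) is due to Ruzsa; see \cite[Ch.~2 and 5]{TV}. Part (iv) is due to Conlon and Lim \cite{CL} and is needed only for Theorem \ref{th:weyl}. We write $\lambda\cdot A$ for the dilate of $A$ by $\lambda$.

\begin{lemma}\label{l:add}
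Let $A,A_1,Y$ be finite nonempty sets of real numbers, and let $L\ge2$.

(i) If $E(A)\ge|A|^3/L$, then some $A'\subset A$ has $|A'|\ge L^{-C}|A|$ and $|A'-A'|\le L^C|A'|$, with an absolute constant $C$.

(ii) If $E(A)\ge|A|^3/L$, then $\gg_L|A|$ elements of $A$ lie in a translate of a progression
\begin{equation}\label{gap}
Q=\{t_1\omega_1+\dots+t_r\omega_r:\ t_i\in\ZZ,\ |t_i|\le L_i\},\qquad L_i\in\NN,\ \omega_i\ne0,
\end{equation}
with $r\ll_L1$ and $|Q|\ll_L|A|$.

(iii) We have $|Y|\,|A-A_1|\le|A-Y|\,|Y-A_1|$. Also, $A_1$ is covered by at most $|A+A_1|/|A|$ translates of $A-A$.

(iv) If $\lambda$ is transcendental, then $|A+\lambda\cdot A|\ge|A|\exp(c\sqrt{\log|A|})$ with an absolute constant $c>0$.
\end{lemma}

\section{An arithmeticity theorem for systems of large energy}\label{sec:arith}

\subsection{A discussion of the hypotheses.}
Condition L cannot be dropped from Theorem \ref{th:arith}. The ideals of $\ZZ[i]$ satisfy Axiom A and Condition E, but half of the rational primes are not norms.

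Unique factorization cannot be dropped either. Consider the numbers $\alpha\ge1$ of $\ZZ[\sqrt2]$ whose conjugate lies in $[-1,1]$. They form a multiplicative semigroup of positive density, and both this set and its sumset have gaps bounded below. Such examples are familiar from Meyer's theory of model sets and Pisot numbers \cite{Me}.

The proof follows these examples. Additive structure places almost all primes in a number field, up to radicals, and bounds their algebraic norms. Multiplicative independence then matches them with prime ideals. Finally, Hecke's theorem on characters of infinite order shows that the field is $\QQ$.

\subsection{Proof of Theorem \ref{th:arith}.}
Choose $x=x_j\to\infty$ with $E(x)\gg x^3$, and use the conventions of \S\ref{sec:dens}. By Lemma \ref{l:add}(ii) there are a progression $Q$ as in \eqref{gap}, with $r$ fixed and $|Q|\ll x$, a real number $a$, and a set
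\[
B\subset\G\cap[1,x]\cap(a+Q),\qquad \delta:=\dd(B)>0 .
\]
If some $L_i$ is bounded, we fix the coordinate $t_i$ by the pigeonhole principle and absorb it into $a$. So we may assume that every $L_i\to\infty$. Since $|Q|\ge|B|$, we have $|Q|\asymp x$ and $r\ge1$.

\medskip\noindent{\bf Step 1: a number field.}
Let $F$ be the set of fixed real $\lambda$ with $|Q+\lambda\cdot Q|\ll x$. The set $Q+Q=Q-Q$ is covered by $2^r$ translates of $Q$. So by Lemma \ref{l:add}(iii), $\lambda\in F$ if and only if $\lambda\cdot Q$ is covered by $O(1)$ translates of $Q$. Hence $F$ is a ring. It is a field, because $|Q+\lambda^{-1}\cdot Q|=|\lambda\cdot Q+Q|$.

If $\lambda\in F$, then two of the numbers $t\lambda\omega_1$, $0\le t\le L_1$, lie in the same translate of $Q$. So $\lambda\omega_1$ lies in the $\QQ$-span of $\omega_1,\dots,\omega_r$. Any $r+1$ elements of $F$ are therefore linearly dependent over $\QQ$, and $F\subset\RR$ is a number field.

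For fixed $m,m'\in\G$ we have
\begin{equation}\label{disjoint}
m/m'\notin F\quad\Longrightarrow\quad\#\{y:\ my\in a+Q,\ m'y\in a+Q\}=o(x).
\end{equation}
Indeed, let $Y$ be the set being counted. Both $Y-m^{-1}\cdot Q$ and $Y-m'^{-1}\cdot Q$ have at most $|Q-Q|$ elements. If $|Y|\gg x$, then Lemma \ref{l:add}(iii) gives $|m^{-1}\cdot Q-m'^{-1}\cdot Q|\ll x$, that is, $m/m'\in F$.

\medskip\noindent{\bf Step 2: almost all primes have a power in $F$.}
Let $z$ be large and fixed, and put $V:=\prod_{p\le z}(1-1/p)\asymp1/\log z$. The constants in this step do not depend on $z$. Call $y\in\G$ \emph{rough} if it has no prime factor up to $z$. The rough elements have density $V$. For $m$ composed of primes up to $z$ put
\[
Y_m:=\{y\text{ rough}:my\in B\},\qquad \eta(m):=\lim\frac{|Y_m|}{V\N(x/m)}\in[0,1].
\]
By unique factorization and dominated convergence, $\delta=\sum_m\eta(m)V/m$.

The weights $V/m$ have sum $1$, so the $m$ with $\eta(m)\ge\delta/2$ have weight at least $\delta/2$. By \eqref{mertens} the weighted mean of $\log m$ is $O(\log z)$. So the $m>z^C$ have weight at most $\delta/8$ for a large constant $C$. The same is true of the $m\le z^c$ for a small constant $c>0$. There are $O(\log z)$ dyadic ranges in between, so there is $K\ge z^c$ with
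\begin{equation}\label{many}
\#\{K<m\le2K:\ \eta(m)\ge\delta/2\}\gg K .
\end{equation}
For each such $m$, the set $Y_m$ has relative density at least $\delta/4$ among the rough $y\le x/K$. By \eqref{disjoint}, these $m$ lie in at most $4/\delta$ cosets of $F^\times$. So one coset contains $\gg K$ of them.

As $z$ is arbitrarily large, Lemma \ref{l:conc}(i) applies to the map $\G\to\RR^\times/F^\times$. Thus there is a finite subgroup of $\RR^\times/F^\times$, of order $k$ say, that contains the classes of a set $\PP_1$ of almost all primes.

For large $z$ there are more than $4/\delta$ values of $m$ in \eqref{many}, so two of the sets $Y_m$ share $\gg x$ elements. This gives a fixed $\lambda\in F\setminus\{1\}$ and $q,q'\in Q$ with $a+q=\lambda(a+q')$. Solving for $a$, we obtain
\begin{equation}\label{centre}
B\subset Q+\frac{\lambda}{1-\lambda}\cdot Q+\frac1{1-\lambda}\cdot Q .
\end{equation}

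For $n\in\G$ let $n^*$ be the part of $n$ composed of primes from $\PP_1$. For each prime ideal $\fq$ of $F$ define
\[
u(n):=(n^*)^k\in F^\times,\qquad v_\fq(n):=\frac1k\ord_\fq u(n).
\]
We can write $n^*=\rho\beta(n)$, where $\beta(n)\in F^\times$ and $\rho$ comes from a fixed finite set of coset representatives. So the additive function $v_\fq$ takes integer values for all but finitely many $\fq$.

Since $\PP\setminus\PP_1$ is thin, we can shrink $B$, keeping its density positive, so that $n/n^*=n_0$ and $\rho$ are fixed on $B$. We again write $\delta=\dd(B)$. On $B$ we now have $n=n_0\rho\beta(n)$. The difference $v_\fq(n)-\ord_\fq\beta(n)$ is constant on $B$, and it vanishes for all but finitely many $\fq$.

\medskip\noindent{\bf Step 3: local distribution of $\beta(n)$.}
Let $w_1,\dots,w_d$ be a $\ZZ$-basis of a fractional ideal of $F$ that contains $1$, $\lambda/(1-\lambda)$ and $1/(1-\lambda)$. By \eqref{centre}, for a fixed integer $C$,
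\[
B\subset\Big\{\sum_{i\le r}\sum_{l\le d}t_{il}w_l\omega_i:\ t_{il}\in\ZZ,\ |t_{il}|\le CL_i\Big\}.
\]
This set has $O(x)$ elements, because each $w_l$ lies in $F$. Apply an $F$-linear map $\RR\to F$ that sends $n_0\rho$ to $1$. It sends $n\in B$ to $\beta(n)$. We obtain a homomorphism $\varphi:\ZZ^{rd}\to F$ and a symmetric box $\Omega\subset\ZZ^{rd}$, all of whose sides tend to infinity, with
\[
\beta(B)\subset\varphi(\Omega),\qquad|\varphi(\Omega)|\ll x .
\]
The image of $\varphi$ is a nonzero fractional ideal $\fa$, which may depend on $j$.

Some fibre of $\varphi$ contains $\gg|\Omega|/x$ points of $\Omega$. Hence every element of $\varphi(\Omega)$ has $\gg|\Omega|/x$ preimages in the box $\Omega':=\Omega+\Omega-\Omega$. As $\beta$ is injective on $B$, there is a constant $C_0$ such that for every $X\subset F$
\begin{equation}\label{dom}
\frac{\#\{n\in B:\beta(n)\in X\}}{\N(x)}\le C_0\frac{\#\{t\in\Omega':\varphi(t)\in X\}}{|\Omega'|}.
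\end{equation}
For a fixed integral ideal $\fd$, the lattice $\varphi^{-1}(\fa\fd)$ has index $\Nm\fd$. Therefore
\begin{equation}\label{finite}
\dd\{n\in B:\beta(n)\in\fa\fd\}\le C_0/\Nm\fd .
\end{equation}

Now let $\sigma:F\to\CC$ be an embedding, and put $M:=\max_{\Omega'}|\sigma\varphi|>0$. There is a coordinate direction, with range $[-T,T]$ in $\Omega'$, along which a unit step changes $\sigma\varphi$ by at least $M/(rdT)$. Counting on lines in this direction shows that $|\sigma\varphi|\le\ve M$ on a proportion at most $rd\ve+o(1)$ of $\Omega'$. For small $\ve$, \eqref{dom} then gives $\ve M<|\sigma\beta(n)|\le M$ on half of $B$. Consequently
\begin{equation}\label{arch}
\text{Lemma \ref{l:conc}(ii) applies to }f(n)=\log|\sigma u(n)|\text{ for every }\sigma .
\end{equation}

\medskip\noindent{\bf Step 4: denominators.}
By \eqref{finite}, with $\fd$ a high power of $\fq$, the function $v_\fq$ takes boundedly many values on half of $B$. The group $\frac1k\ZZ$ is torsion-free, so Lemma \ref{l:conc}(i) gives
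\begin{equation}\label{sq}
s_\fq:=\sum_{v_\fq(p)\ne0}\frac1p<\infty\qquad\text{for every }\fq .
\end{equation}
Thus $v_\fq=\sum_p\nu_pv_\fq(p)$ is an almost surely finite random variable on $\XX$, and the events it defines are thin. We claim that
\begin{equation}\label{claim}
s_\fq\to0\ \text{ as }\Nm\fq\to\infty,\qquad\ord_\fq\fa=0\ \text{ for all but finitely many fixed }\fq .
\end{equation}

Let $\Nm\fq$ be large, and put $a_\fq:=\ord_\fq\fa$. By \eqref{finite}, $v_\fq=a_\fq$ on $B$ outside a set of density at most $C_0/\Nm\fq<\delta$. Since $v_\fq$ has a limiting distribution, $a_\fq$ is bounded in $j$, and so we may take it to be fixed. Let $W_\fq$ be the event $v_\fq\ne a_\fq$.

Take $\Phi$ from Lemma \ref{l:dens}(i). Given $\ve>0$, choose $z$ with $\|\Phi-\Phi_z\|_1<\ve$, where $\Phi_z$ is the conditional expectation of $\Phi$ given the coordinates $p\le z$. For all but finitely many $\fq$ we have $v_\fq(p)=0$ for every $p\le z$. Then $W_\fq$ is independent of $\Phi_z$, and
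\[
\frac{C_0}{\Nm\fq}\ge\int_{W_\fq}\Phi\,d\Pr\ge\delta\Pr(W_\fq)-\ve .
\]
Hence $\Pr(W_\fq)\to0$. By independence of the coordinates, for real $\tau$ and large $\Nm\fq$,
\begin{align*}
(1-2\Pr(W_\fq))^{-2}&\ge\Big|\int e^{i\tau v_\fq}\,d\Pr\Big|^{-2}
=\prod_p\frac{|1-e^{i\tau v_\fq(p)}/p|^2}{(1-1/p)^2}\\
&\ge1+2\sum_p\frac{1-\cos(\tau v_\fq(p))}{p}.
\end{align*}
Averaging over $0\le\tau\le2\pi$ gives $s_\fq\to0$. Since $\Pr(v_\fq\ne0)\le s_\fq$, it follows that $a_\fq=0$ for large $\Nm\fq$. This proves \eqref{claim}.

Choose a finite set $\Sigma$ of prime ideals such that, for $\fq\notin\Sigma$, the function $v_\fq$ is integer valued and equals $\ord_\fq\beta$ on $B$, while $a_\fq=0$ and $s_\fq<\delta/2$. For these $\fq$ we have $v_\fq\ge0$ on $B$. Suppose that $v_\fq(p)<0$ for some $\fq\notin\Sigma$. Then $py\in B$ forces $v_\fq(y)\ne0$, so $\dd_p(B)\le s_\fq<\delta/2$. By Lemma \ref{l:dens}(ii), such primes form a thin set.

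Together with \eqref{sq}, this shows that almost all primes belong to
\[
\PP_2:=\{p\in\PP_1:\ v_\fq(p)=0\text{ for }\fq\in\Sigma,\ \ v_\fq(p)\ge0\text{ for all }\fq\}.
\]
For $m$ composed of primes from $\PP_2$ we obtain an integral ideal
\[
\fb(m):=\prod_\fq\fq^{v_\fq(m)},\qquad\fb(m)^k=(m^k).
\]

\medskip\noindent{\bf Step 5: norms.}
We show that for every $\ve>0$
\begin{equation}\label{norm}
\Nm\fb(p)\le(1+\ve)p\qquad\text{for almost all }p .
\end{equation}
Choose $B'\subset B$ of positive density on which the part of $n$ composed of primes outside $\PP_2$ is a fixed element $n'$. Let $\PP_3$ consist of those $p\in\PP_2$ with $v_\fq(p)=0$ whenever $v_\fq(n')\ne0$. By \eqref{sq} it contains almost all primes.

Let $m$ be fixed and composed of primes from $\PP_3$. If $n\in B'$, $m\mid n$ and $\fq\mid\fb(m)$, then $\ord_\fq\beta(n)=v_\fq(n)\ge v_\fq(m)$ and $\ord_\fq\fa=0$. So $\beta(n)\in\fa\fb(m)$, and \eqref{finite} gives
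\[
\dd_m(B')\le C_0\,m/\Nm\fb(m).
\]
Suppose that the primes of $\PP_3$ violating \eqref{norm} do not form a thin set. For any $h$, Lemma \ref{l:dens}(ii) lets us choose $h$ of them, one after another, so that their product $m$ has $\dd_m(B')\ge\dd(B')/2$. Then $(1+\ve)^h\le2C_0/\dd(B')$, which is false for large $h$. This proves \eqref{norm}.

\medskip\noindent{\bf Step 6: matching primes with prime ideals.}
Extend $\fb$ to the free abelian group on $\PP_2$. By Lemma \ref{l:indep}, the $k$-th power map embeds its kernel in the unit group of $F$. So the kernel is finitely generated and involves only finitely many primes. Remove these from $\PP_2$, and also remove the primes with $\Nm\fb(p)>2p$. The remaining set $\PP_4$ contains almost all primes, and the ideals $\fb(p)$, $p\in\PP_4$, are multiplicatively independent.

For any $y$, the matrix $(v_\fq(p))$, with rows indexed by the $p\le y$ in $\PP_4$, therefore has a nonzero maximal minor. A nonzero term of this minor assigns to these $p$ distinct prime ideals $\fq_p\mid\fb(p)$. They have $\Nm\fq_p\le2y$. Applying \eqref{mertens} to $F$ and to $\G$, we get
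\begin{equation}\label{hall}
\sum_{p\in\PP_4,\ p\le y}\frac1p\Big(\frac{p}{\Nm\fq_p}-1\Big)\le C_1 ,
\end{equation}
with $C_1$ independent of $y$.

Suppose that $F\ne\QQ$. Since $F$ has a real place, it has at least two archimedean places. By Dirichlet's unit theorem there is then a unitary character $\psi$ of the ideal group with
\[
\psi((\alpha))=\prod_\sigma|\sigma\alpha|^{i\tau_\sigma},\qquad\tau_\sigma=\tau_{\bar\sigma},\qquad\sum_\sigma\tau_\sigma=0,
\]
where the real numbers $\tau_\sigma$ are not all zero. By Hecke's theorem $L(s,\psi^k)$ is entire \cite[Ch.~VII]{Ne}. So for every real $t$
\begin{align}
\sum_{\Nm\fq\le2y}\frac{|\psi^k(\fq)-\Nm\fq^{it}|^2}{\Nm\fq}
&=2\log\log y-2\log\Big|L\Big(1+\frac1{\log y}+it,\psi^k\Big)\Big|+O(1)\notag\\
&\ge2\log\log y-O_t(1).\label{hecke}
\end{align}
On the other hand, \eqref{arch} and the triangle inequality provide a real $t$ with
\begin{equation}\label{pretend}
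\sum_{p\in\PP_4}\frac{|\psi^k(\fb(p))-p^{it}|^2}{p}<\infty .
\end{equation}

Fix a small $\ve>0$. By \eqref{norm}, the bracket in \eqref{hall} is at least $-\ve$ outside a thin set, and it is always at least $-1$. So the primes for which it exceeds $\sqrt\ve$ have reciprocal sum at most $\sqrt\ve\log\log y+O_\ve(1)$. Call $p\in\PP_4$, $p\le y$, \emph{good} if its bracket is at most $\sqrt\ve$ and it satisfies \eqref{norm}. For a good $p$ we have $\Nm\fb(p)/\Nm\fq_p\le(1+\ve)(1+\sqrt\ve)<2$. Hence
\[
\fb(p)=\fq_p,\qquad|\log(\Nm\fq_p/p)|\le\sqrt\ve .
\]
By \eqref{pretend}, the ideals $\fq_p$ with $p$ good contribute $O_t(\ve\log\log y)+O(1)$ to the left side of \eqref{hecke}. By \eqref{mertens}, all other prime ideals contribute $O(\sqrt\ve\log\log y)+O_\ve(1)$. For small $\ve$ and large $y$ this contradicts \eqref{hecke}.

Thus $F=\QQ$. The relation $\fb(p)^k=(p^k)$ now says that each $p\in\PP_4$ is a natural number, namely the positive generator of $\fb(p)$. Every bracket in \eqref{hall} is nonnegative, and it is at least $1$ when $p$ is composite. Hence $\PP\setminus\mathbb P$ is thin. Comparing \eqref{mertens} for $\PP$ and for $\mathbb P$ shows that $\mathbb P\setminus\PP$ is thin as well. \qed

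\section{A finiteness theorem for thin perturbations of the primes}\label{sec:fin}

\begin{theorem}\label{th:fin}
Let $\G$ have bounded remainder, and let $\PP\setminus\mathbb P$ and $\mathbb P\setminus\PP$ be thin. Then $\G$ is elementary.
\end{theorem}

By Pavlenkov's example \cite{Pa}, the remainder $O(1)$ cannot be replaced here by $o(\log x)$.

\begin{proof}
Write
\begin{equation}\label{H}
H(s):=\frac{\zeta_\G(s)}{\zeta(s)}=\prod_{\ell\in\mathbb P\setminus\PP}(1-\ell^{-s})\prod_{p\in\PP\setminus\mathbb P}(1-p^{-s})^{-1}=\sum_dh(d)d^{-s}.
\end{equation}
Here $d$ runs through a locally finite set of real numbers $d\ge1$, and we put $h=0$ elsewhere. The $h(d)$ are integers, and $\sum|h(d)|/d<\infty$. For $t>0$, dominated convergence gives
\[
\frac1X\sum_{n\in\G,\ n\le X}e(n/t)=\sum_dh(d)\frac1X\sum_{k\in\NN,\ k\le X/d}e(kd/t)\longrightarrow\frac{b(t)}t\qquad(X\to\infty),
\]
where $b(t):=\sum_{k\in\NN}h(kt)/k$. By partial integration,
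\[
\lim_{X\to\infty}\frac1X\int_0^X\R(x)e(x/t)\,dx=-\frac{b(t)}{2\pi i}.
\]
As $\R$ is bounded, Bessel's inequality yields $\sum_{t>0}b(t)^2<\infty$.

Let $P_z$ be the product of the rational primes up to $z$. Then
\[
\sum_{k\mid P_z}\frac{\mu(k)}kb(kd)=\sum_{(k,P_z)=1}\frac{h(kd)}k\longrightarrow h(d)\qquad(z\to\infty).
\]
By Cauchy's inequality,
\[
h(d)^2\le\zeta(2)\sum_{t\ge d}b(t)^2\longrightarrow0\qquad(d\to\infty).
\]
Since $h(d)$ is an integer, $H$ is a Dirichlet polynomial.

The Dirichlet series of $\log H$ is therefore supported in a finitely generated group $\Gamma$ of positive real numbers. For $\ell\in\mathbb P\setminus\PP$ its coefficient at $\ell$ is $-1+\sum_{p^k=\ell}1/k$. By Lemma \ref{l:indep} the sum has at most one term, and in that term $k\ge2$. So the coefficient is nonzero and $\ell\in\Gamma$. Hence $\mathbb P\setminus\PP$ is finite.

For $p\in\PP\setminus\mathbb P$, either $p$ is a power of some $\ell\in\mathbb P\setminus\PP$, or the coefficient of $\log H$ at $p$ is positive. In both cases $p\in\Gamma$. By Lemma \ref{l:indep}, the set $\PP\setminus\mathbb P$ is also finite.

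Now \eqref{H} gives an identity of entire functions,
\[
H(s)\prod_{p\in\PP\setminus\mathbb P}(1-p^{-s})=\prod_{\ell\in\mathbb P\setminus\PP}(1-\ell^{-s}).
\]
Taking $s=2\pi i/\log p$, we find for each $p\in\PP\setminus\mathbb P$ some $\ell\in\mathbb P\setminus\PP$ with $\ell=p^k$ and $k\ge2$. By Lemma \ref{l:indep}, distinct $p$ give distinct $\ell$. Thus $\G$ is elementary.
\end{proof}

\section{Distribution of Beurling integers modulo one}\label{sec:kron}

\subsection{A Kronecker type theorem and the proof of the main result.}

\begin{theorem}\label{th:kron}
Assume Axiom A and Condition L. If (a) of Theorem \ref{th:main} holds, then $E(x)\gg x^3$.
\end{theorem}
\begin{proof}
The points $(\alpha_1n,\dots,\alpha_dn)$ miss an open subset of the torus. There is a continuous real function of mean zero that equals $2$ outside this set. A Fej\'er mean of it gives nonzero real numbers $\xi_1,\dots,\xi_k$ and coefficients $b_i$ with
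\[
\sum_{i\le k}b_ie(\xi_in)\ge1\qquad(n\in\G).
\]
Replace $n$ by $mn$ and apply $\MM$ in $n$. We get $\sum_ib_ic(\xi_im)\ge1$ for every $m\in\G$. So for each $K\ge1$ there are an index $i$ and a set $A\subset\G\cap[1,K]$ with $|A|\ge\N(K)/k$ on which $\Re(b_ic(\xi_im))\ge1/k$. By \eqref{bessel}, $K^4\ll K\,E(A)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Theorems \ref{th:kron}, \ref{th:arith} and \ref{th:fin} give (a)$\Rightarrow$(b)$\Rightarrow$(c)$\Rightarrow$(d). If (d) holds, then $\G$ lies in a finite union of lattices $\rho\ZZ$. Let $\alpha_1,\dots,\alpha_d$ be a $\ZZ$-basis of the additive group generated by the numbers $1/\rho$. Then the points $(\alpha_1n,\dots,\alpha_dn)$ lie in finitely many proper closed subgroups of the torus, so (a) holds. The statement on zeros follows from \eqref{elem}, in which the finite products vanish only on $\Re s=0$.
\end{proof}

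\begin{proof}[Proof of Corollary \ref{cor:osc}]
At each $n\in\G$ the function $\R$ jumps by $1$. So for all large $n$ the values $\R(n)$ lie in one interval of length less than $1$. Since $\kappa n\equiv-\R(n)\pmod1$, condition (a) holds with $\alpha_1=\kappa$, and $\G$ is elementary.

Let $q$ be the product of the deleted primes. If $\PP$ contained an irrational root $p$, then $\G$ would contain both $1+q\NN$ and $p\cdot(1+q\NN)$. By Kronecker's theorem these sets have arbitrarily close pairs of large elements, so $\R$ would have oscillation at least $2$. Hence $\G$ is the set of natural numbers coprime to $q$.

Replacing $2$ by $\sqrt2$ gives $\R(x)=-\{x\}-\{x/\sqrt2\}$, whose oscillation is exactly $2$. So the constant is sharp. Under the last hypothesis of the corollary, the oscillation is less than $2$ and $\kappa=1$, which forces $q=1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:int}]
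If $A\subset[1,x]$ lies in a fixed progression, then $E(A)\ge|A|^4/|A+A|\gg|A|^4/x$. So Condition E holds. If all norms are natural numbers, no roots can occur.
\end{proof}

\subsection{A Weyl type theorem.}
A failure of equidistribution, which is a weaker hypothesis than (a), still restricts the primes. The use of \eqref{tkc} for this purpose follows an idea of Daboussi; see \cite{DD}.

\begin{theorem}\label{th:weyl}
Assume Axiom A and Condition L. Suppose that for some $\alpha\ne0$ the numbers $\alpha n$, $n\in\G$, taken with weights $1/n$, are not equidistributed modulo $1$. Then almost all primes are algebraic.

This applies whenever $\R$ is bounded and, for some real $b$,
\begin{equation}\label{var}
\limsup_{X\to\infty}\frac1X\int_0^X(\R(x)-b)^2\,dx<\frac16 .
\end{equation}
\end{theorem}
\begin{proof}
By Weyl's criterion we can choose the sequence $x_j$ and $\xi\ne0$ so that $|c(\xi)|=2\ve>0$. Fix an integer $M\ge8/\ve^2$, and suppose that the transcendental primes do not form a thin set.

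The group of positive reals modulo positive algebraic numbers is torsion-free, so it can be totally ordered. In a suitable order, a set of primes that is not thin has positive images. By \eqref{tkc} we can choose $p_1,\dots,p_M$ from this set, one after another, so that the products $m_i:=p_1\cdots p_i$ satisfy $|c(\xi m_i)|\ge\ve$. All ratios $m_i/m_l$ with $i\ne l$ are transcendental.

By \eqref{tkc} again, almost all primes $p$ satisfy
\begin{equation}\label{goodp}
|c(\xi m_ip)-c(\xi m_i)|\le\ve/2\qquad(1\le i\le M).
\end{equation}
So for arbitrarily large $K$ there are at least $K/\log^2K$ such primes in $(K,2K]$. By \eqref{bessel}, applied with $\xi m_1$, the set $A_0$ of these primes has $E(A_0)\gg|A_0|^4/K$. Lemma \ref{l:add}(i) gives $A\subset A_0$ with
\[
|A|\ge K(\log K)^{-O(1)},\qquad|A-A|\le|A|(\log K)^{O(1)}.
\]

Put $S_i(n):=\gamma_i|A|^{-1}\sum_{p\in A}e(\xi m_ipn)$. By \eqref{goodp} we can choose $\gamma_i$ of modulus $1$ so that $\Re\,\MM S_i\ge\ve/2$. Then $\MM|\sum_iS_i|^2\ge M^2\ve^2/4$, and the diagonal terms contribute at most $M$. Hence for some $i\ne l$
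\[
\Big|\sum_{p,p'\in A}c\big(\xi(m_ip-m_lp')\big)\Big|\ge\frac{\ve^2}8|A|^2 .
\]
By \eqref{bessel}, some $h$ has $\gg|A|^2/K$ representations as $m_ip-m_lp'$. Apply Lemma \ref{l:add}(iii) with $Y=(m_i\cdot A)\cap(h+m_l\cdot A)$. It gives
\[
|m_i\cdot A-m_l\cdot A|\le|A-A|^2/|Y|\le|A|(\log K)^{O(1)}.
\]
For large $K$ this contradicts Lemma \ref{l:add}(iv). The first assertion follows.

Now let $\R$ be bounded. The bounded function $\frac13(\R-b)^3$ has derivative $-\kappa(\R-b)^2$ off $\G$, and it jumps by $(\R(n)-b-\frac12)^2+\frac1{12}$ at $n\in\G$. Writing $\|\cdot\|$ for the distance to the nearest integer, we get
\[
\kappa\int_0^X(\R(x)-b)^2dx\ge\sum_{n\le X}\Big(\big\|\kappa n+b+\tfrac12\big\|^2+\frac1{12}\Big)-O(1).
\]
By \eqref{var}, the upper mean of $\|\kappa n+b+\frac12\|^2$ is less than $1/12$. By partial summation so is its upper logarithmic mean. Hence the numbers $\kappa n$ are not equidistributed.
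\end{proof}

\section{An outlook on the remaining case}\label{sec:further}

We conjecture that every system with bounded remainder is elementary. By Theorem \ref{th:main} it would suffice to find $\gg x^3$ additive quadruples along one sequence of scales.

A counterexample would have $E(x)=o(x^3)$. It would differ from the rational primes on a set with divergent reciprocal sum, and the points $(\alpha_1n,\dots,\alpha_dn)$ would be dense modulo $1$ for all linearly independent $\alpha_1,\dots,\alpha_d$.

The only source of additive structure used here is the congruence $\kappa n\equiv-\R(n)\pmod1$. Once the oscillation of $\R$ reaches $2$, its size no longer prevents the values $\R(n)$ from being equidistributed modulo $1$. A different source of additive relations is then needed.

\end{document}
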